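\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}{\mathbf{1}}
\DeclareMathOperator{\Ran}{Ran}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

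\title[Observability from sensor sets of decaying density]
{A short proof of observability for quadratic parabolic equations from sensor sets of decaying density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Dicke, Seelmann, and Veseli\'c that quadratic parabolic equations are observable from sensor sets whose density decays in directions determined by the singular space. The proof combines an energy inequality for powers of a single time-dependent first order operator with Lagrange interpolation at points of the sensor set. It needs neither Fourier integral operators nor a comparison operator. The dissipation estimate and the spectral inequality of the original proof are recovered as by-products.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns observability of parabolic equations on $\RR^d$ whose generator is a quadratic differential operator. Examples are the heat equation for the harmonic oscillator and the Kramers--Fokker--Planck equation. Dicke, Seelmann, and Veseli\'c \cite{DSV} showed that the sensor set may thin out at infinity in those directions in which solutions are forced to decay. If the singular space of the generator is trivial, one may for instance observe on the union of the cubes with centres $m\in\ZZ^d$ and sides $2^{-1-|m|^{1/2}}$, which has finite measure.

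Our purpose is to prove their theorem \cite[Theorem~3.5]{DSV}, in full generality and with the same bound on the observability constant, in three short steps.
\begin{enumerate}
\item If a first order operator $Y(t)$ is steered by a suitable linear control system, then its commutator with the equation is absorbed by the dissipation. One energy inequality for $Y(t)^n$ then yields Gaussian decay of solutions in position and frequency (Subsection~\ref{ss:smoothing}).
\item Interpolation at points of the sensor set leaves a remainder that does not depend on the density of that set. This turns Gaussian decay into an uncertainty relation with error term (Subsection~\ref{ss:local}).
\item A telescoping sum gives observability (Subsection~\ref{ss:obs}).
\end{enumerate}
These three subsections form the whole proof. The only input from the theory of quadratic operators is well-posedness of the equation.

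Section~\ref{s:model} fixes the setting and reviews earlier work, and Section~\ref{s:main} states the results. The other two main theorems of \cite{DSV}, a dissipation estimate and a spectral inequality, are not needed for observability here. They follow quickly from steps (1) and (2), and we prove them at the ends of Sections~\ref{s:diss} and~\ref{s:spec}. Section~\ref{s:obs} contains step (3) and compares the two proofs. An appendix verifies that the semigroup acts on Schwartz functions.

\section{Model, previous results, and goals}\label{s:model}

We write $\norm{\cdot}$ for the norm of $L^2(\RR^d)$ and $\norm{\cdot}_\omega$ for that of $L^2(\omega)$. The dot product is bilinear, also for complex vectors. Put $D=-\ii\nabla$ and
\[
Z=(x_1,\dots,x_d,D_1,\dots,D_d),\qquad Z(v)=v\cdot Z\quad(v\in\CC^{2d}),\qquad
J=\begin{pmatrix}0&\mathrm{Id}\\-\mathrm{Id}&0\end{pmatrix}.
\]
A complex quadratic form $q$ on $\RR^{2d}$ with $\Re q\le0$ can be written as $q(X)=X\cdot(-P+\ii M)X$, where $P$ and $M$ are real symmetric matrices and $P\ge0$. Its Weyl quantization is
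\[
A=\sum_{j,k=1}^{2d}(-P+\ii M)_{jk}Z_jZ_k ,
\]
taken on its maximal domain in $L^2(\RR^d)$. By \cite[pp.~425--426]{Hor}, $A$ is the closure of its restriction to the Schwartz space $\cS$ and generates a strongly continuous contraction semigroup $(\cT(t))_{t\ge0}$. Moreover,
\begin{equation}\label{eq:schwartz}
\cT(\cdot)g\in C^1([0,\infty);\cS)\quad\text{for all }g\in\cS ;
\end{equation}
see \cite{Wah} or Appendix~\ref{s:app}.

The Hamilton map of $q$ is $F=J(-P+\ii M)$. The \emph{singular space} \cite{HP} is the subspace $S=\bigcap_{j=0}^{2d-1}\ker[\Re F(\Im F)^j]$ of $\RR^{2d}$, and $k_0$ is the least integer such that the intersection may be stopped at $j=k_0$. Set
\[
N=-2MJ,\qquad \kappa=2k_0+1 .
\]
Since $\Re F=-JP$ and $N^\top=2\Im F$, the Cayley--Hamilton theorem gives
\begin{equation}\label{eq:S}
S=\bigcap_{j=0}^{k_0}\ker P(N^\top)^j=\bigcap_{j\ge0}\ker P(N^\top)^j .
\end{equation}

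For $\cI\subset\{1,\dots,d\}$, let $\RR^d_\cI$ be the span of the coordinate vectors with index in $\cI$, and let $x_\cI$ be the projection of $x$ onto it. Write $\Lambda_L(m)=m+(-L/2,L/2)^d$. A \emph{sensor set} is a measurable $\omega\subset\RR^d$ such that, for some $L>0$, $\gamma\in(0,1)$, and $a\in[0,1)$,
\begin{equation}\label{eq:omega}
|\omega\cap\Lambda_L(m)|\ge\gamma^{1+|m_\cI|^a}|\Lambda_L(m)|\quad\text{for all }m\in(L\ZZ)^d .
\end{equation}

The proof of observability in \cite{DSV} applies the Lebeau--Robbiano theorem of \cite{BP} to the spectral projections of the partial harmonic oscillator $H_\cI=-\Delta+|x_\cI|^2$. The dissipation estimate required there rests on the smoothing theorem of Alphonse and Bernier \cite[Theorem~2.6]{AB}. That theorem extends \cite{HPV} and is obtained from a polar decomposition of $\cT(t)$ through H\"ormander's calculus of Fourier integral operators. The required spectral inequality is proved by Kovrijkine's method \cite{Kov}, in the form developed in \cite{BJP,ES}, with good and bad cubes and a local estimate for analytic functions.

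Two later simplifications are relevant. First, Martin \cite{Mar} and Dicke and Seelmann \cite{DS} avoid comparison operators by combining uncertainty relations with error term with Miller's telescoping argument \cite{Mil}, and we adopt this scheme. They take the smoothing estimates as a hypothesis, and it is noted in \cite{DS} that the relation obtained there appears too weak for observability already when the density decays polynomially. Second, Marbach \cite[Appendix~A.5]{Marb} proves the Logvinenko--Sereda inequality, that is, the case of band-limited functions and thick sets, without good and bad cubes and without Harnack's inequality. This is the closest precursor of Subsection~\ref{ss:local}.

Our goal is thus to derive by elementary means both the smoothing estimate and an uncertainty relation strong enough for \eqref{eq:omega}.

\section{Main results}\label{s:main}

We begin with the two by-products. For $\cI,\cJ\subset\{1,\dots,d\}$, let $H_{\cI,\cJ}$ be the self-adjoint operator $\sum_{j\in\cJ}D_j^2+\sum_{j\in\cI}x_j^2$. The first result is \cite[Theorems~3.1 and~4.5]{DSV}.

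\begin{theorem}[Dissipation estimate]\label{t:diss}
Suppose that $\RR^d_\cI\times\RR^d_\cJ\subset S^\perp$. There are $c,t_0>0$ such that, for $0<t\le t_0$, $\lambda\ge0$, and $g\in L^2(\RR^d)$,
\[
\norm{\indic_{(\lambda,\infty)}(H_{\cI,\cJ})\cT(t)g}\le2\ee^{-ct^{\kappa}\lambda}\norm g .
\]
\end{theorem}

The second implies \cite[Theorem~3.2]{DSV}, where the base is $\gamma/K^d$ and the exponent contains $d^{1+a}$ in place of $d$.

\begin{theorem}[Spectral inequality]\label{t:spec}
There is a universal constant $K$ such that, for $\omega$ as in \eqref{eq:omega}, $\lambda\ge1$, and $f\in\Ran\indic_{(-\infty,\lambda]}(H_\cI)$,
\[
\norm f_\omega^2\ge3\Bigl(\frac{\gamma}{11d}\Bigr)^{Kd(1+L)^2\lambda^{(1+a)/2}}\norm f^2 .
\]
\end{theorem}

The main theorem is \cite[Theorem~3.5]{DSV}, which is stated there with equality in the hypothesis on $S$.

\begin{theorem}[Observability]\label{t:obs}
Suppose that $S\subset\RR^d_{\cI^\complement}\times\{0\}$ and that $\omega$ satisfies \eqref{eq:omega}. Put $b=\kappa\frac{1+a}{1-a}$. There is $C>0$ such that, for all $T>0$ and $g\in L^2(\RR^d)$,
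\[
\norm{\cT(T)g}^2\le C\exp(CT^{-b})\int_0^T\norm{\cT(t)g}_\omega^2\dd t .
\]
\end{theorem}

Passing from $A$ to $A^*$ replaces $M$ by $-M$ and leaves $S$ unchanged. The usual duality \cite[Theorem~2.44]{Cor} therefore gives the following.

\begin{corollary}[Null-controllability]
Under the hypotheses of Theorem~\ref{t:obs}, the equation $w'=Aw+\indic_\omega u$ is null-controllable in every time $T>0$.
\end{corollary}

\section{Smoothing and dissipation estimates}\label{s:diss}

\subsection{Smoothing effects}\label{ss:smoothing}

Time-dependent energies are a familiar tool for kinetic equations; see \cite{Her}, and \cite{CXX} for estimates on powers of explicit time-dependent vector fields. For a general quadratic operator we let the control system
\begin{equation}\label{eq:ode}
v'=Nv+Ph,\qquad v(0)=0,
\end{equation}
choose the vector field. Here $h\colon[0,t]\to\RR^{2d}$ is a continuous control. With $|P|$ denoting the operator norm of $P$, we measure its cost by
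\[
\Theta(s)=|P|\int_0^s\bigl(|h(r)|^2+4|v(r)|^2\bigr)\dd r .
\]

\begin{lemma}\label{l:energy}
For $g\in\cS$, $n\in\NN_0$, and $0\le s\le t$ we have
\[
\norm{Z(v(s))^n\cT(s)g}^2\le n!\,\Theta(s)^n\norm g^2 .
\]
\end{lemma}

\begin{proof}
The relations $[Z_j,Z_k]=\ii J_{jk}$ give, on $\cS$,
\[
[Z(v),Z(\tilde v)]=\ii\,v\cdot J\tilde v,\qquad
[Z(v),A]=-2\ii Z\bigl((-P+\ii M)Jv\bigr)=Z(2\ii PJv-Nv).
\]
Put $Y=Z(v(s))$ and $\beta=h+2\ii Jv$, so that $\Theta'=|P||\beta|^2$. By \eqref{eq:ode},
\[
B:=[\partial_s-A,Y]=Z(v')+[Y,A]=Z(P\beta).
\]
The commutator $\zeta:=[Y,B]=\ii\,v\cdot JP\beta$ is a scalar, and $|\zeta|\le\Theta'/2$ because $|v|\le|\beta|/2$. For $w\in\cS$ we have
\[
\cE(w):=-\Re\langle Aw,w\rangle=\norm{P^{1/2}Zw}^2,\qquad
\norm{B^*w}^2=\norm{P^{1/2}\bar\beta\cdot P^{1/2}Zw}^2\le\Theta'\cE(w).
\]

The functions $w_n=Y^n\cT(s)g$ are $C^1$ in $s$ with values in $\cS$, by \eqref{eq:schwartz}. Since
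\[
[\partial_s-A,Y^n]=\sum_{k=0}^{n-1}Y^kBY^{n-1-k}=nBY^{n-1}+\tbinom n2\zeta Y^{n-2},
\]
they satisfy, for $n\ge1$,
\[
w_n'=Aw_n+nBw_{n-1}+\tbinom n2\zeta w_{n-2},
\]
where the last term is absent if $n=1$. As $v$ is real, $Y$ is symmetric, so $\langle w_{n-2},w_n\rangle=\norm{w_{n-1}}^2$. Hence
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\norm{w_n}^2
&\le-2\cE(w_n)+2n\sqrt{\Theta'\cE(w_n)}\,\norm{w_{n-1}}+\tbinom n2\Theta'\norm{w_{n-1}}^2\\
&\le n^2\Theta'\norm{w_{n-1}}^2,
\end{align*}
where we used $-2x^2+2xy\le y^2/2$. We have $\norm{w_0}\le\norm g$, and $w_n(0)=0$ for $n\ge1$. The claim follows by induction, because $\int_0^sn^2(n-1)!\,\Theta^{n-1}\Theta'=n!\,\Theta(s)^n$.
\end{proof}

By \eqref{eq:S}, $S^\perp$ is the reachable space of \eqref{eq:ode} in the sense of Kalman. The cost of reaching it quickly is classical \cite{Sei}, and we recall the argument.

\begin{lemma}\label{l:steer}
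There are $C_0\ge1$ and $t_0\in(0,1]$ such that, for $0<t\le t_0$ and every unit vector $v_*\in S^\perp$, some control $h$ achieves $v(t)=v_*$ and $\Theta(t)\le C_0t^{-\kappa}$.
\end{lemma}

\begin{proof}
The Gramian $G_t=\int_0^t\ee^{sN}P^2\ee^{sN^\top}\dd s$ is symmetric and vanishes on $S$ by \eqref{eq:S}, so it preserves $S^\perp$. Let $y\in S^\perp$ and $t\le1$. Taylor's formula and the equivalence of norms on polynomials of degree at most $k_0$ give
\[
\Bigl(\frac{y\cdot G_ty}t\Bigr)^{1/2}=\Bigl(\int_0^1|P\ee^{trN^\top}y|^2\dd r\Bigr)^{1/2}
\ge c\sum_{j=0}^{k_0}t^j|P(N^\top)^jy|-Ct^{k_0+1}|y| .
\]
By \eqref{eq:S}, $\sum_{j\le k_0}|P(N^\top)^jy|$ is a norm on $S^\perp$. Thus $G_t\ge c't^\kappa$ on $S^\perp$ for all small $t$, with some $c'>0$.

Choose $y\in S^\perp$ with $G_ty=v_*$, and set $h(s)=P\ee^{(t-s)N^\top}y$. The solution of \eqref{eq:ode} is $v(s)=\int_0^s\ee^{(s-r)N}Ph(r)\dd r$. It satisfies $v(t)=G_ty=v_*$ and $|v(s)|^2\le C\int_0^t|h|^2$. Finally, $\int_0^t|h|^2=y\cdot v_*\le(c't^\kappa)^{-1}$.
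\end{proof}

Together, the two lemmas show that for $g\in\cS$, $0<t\le t_0$, and $n\in\NN_0$,
\begin{equation}\label{eq:moments}
\norm{Z(v_*)^n\cT(t)g}^2\le n!\,(C_0t^{-\kappa})^n\norm g^2\qquad(v_*\in S^\perp,\ |v_*|=1).
\end{equation}
This is the part of \cite[Theorem~2.6]{AB} that we need.

\begin{corollary}\label{c:gauss}
Let $S\subset\RR^d_{\cI^\complement}\times\{0\}$, $g\in\cS$, $0<t\le t_0$, and $0<\sigma\le t^\kappa/(4dC_0)$. Then
\[
\norm{\ee^{\sigma|x_\cI|^2}\cT(t)g}^2\le2\norm g^2\quad\text{and}\quad\norm{\ee^{\sigma|D|^2}\cT(t)g}^2\le2\norm g^2 .
\]
\end{corollary}

\begin{proof}
If the $j$-th coordinate vector of $\RR^{2d}$ lies in $S^\perp$, then \eqref{eq:moments} gives
\begin{equation}\label{eq:single}
\norm{\ee^{d\sigma Z_j^2}\cT(t)g}^2=\sum_{n\ge0}\frac{(2d\sigma)^n}{n!}\norm{Z_j^n\cT(t)g}^2\le2\norm g^2 .
\end{equation}
This covers $x_j$ for $j\in\cI$ and all $D_j$. Now use the convexity inequality
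\begin{equation}\label{eq:convex}
\ee^{2\sigma(y_1+\dots+y_d)}\le\frac1d\sum_{j=1}^d\ee^{2d\sigma y_j},
\end{equation}
once with $y_j=\indic_\cI(j)x_j^2$ and once, after Fourier transform, with $y_j=\xi_j^2$.
\end{proof}

\subsection{Proof of the dissipation estimate}

\begin{proof}[Proof of Theorem~\ref{t:diss}]
By density we may take $g\in\cS$. Put $u=\cT(t)g$, $r=t^\kappa/(4C_0)\le1$, and $\sigma=r/(8d)$. It suffices to show $\norm{\ee^{\sigma H_{\cI,\cJ}}u}\le2\norm g$. The operators $h_j=\indic_\cJ(j)D_j^2+\indic_\cI(j)x_j^2$ act in different variables and add up to $H_{\cI,\cJ}$. By \eqref{eq:convex} and the joint spectral theorem, we only need $\norm{\ee^{d\sigma h_j}u}^2\le4\norm g^2$ for each $j$. For $j\notin\cI\cap\cJ$ this is trivial or follows from \eqref{eq:single}.

For $j\in\cI\cap\cJ$, let $\mathfrak a=x_j+\ii D_j$. The bound \eqref{eq:moments} applies to
\[
Y_\theta=x_j\cos\theta+D_j\sin\theta=\tfrac12(\ee^{-\ii\theta}\mathfrak a+\ee^{\ii\theta}\mathfrak a^*),
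\qquad\text{and}\qquad
\mathfrak a^n=\frac{2^n}{2\pi}\int_0^{2\pi}\ee^{\ii n\theta}Y_\theta^n\dd\theta .
\]
Hence $\norm{\mathfrak a^nu}^2\le n!\,r^{-n}\norm g^2$. Expand $u=\sum_ku_k$ with $h_ju_k=(2k+1)u_k$. Since $\mathfrak a$ is the lowering operator, $\norm{\mathfrak a^nu}^2=2^nn!\sum_k\binom kn\norm{u_k}^2$. Therefore
\[
\sum_k(1+r)^k\norm{u_k}^2=\sum_n\frac{r^n}{2^nn!}\norm{\mathfrak a^nu}^2\le2\norm g^2 .
\]
It remains to note that $\ee^{2d\sigma(2k+1)}=\ee^{r/4}\ee^{rk/2}\le2(1+r)^k$.
\end{proof}

\section{Uncertainty relation and spectral inequality}\label{s:spec}

\subsection{The local estimate and its summation}\label{ss:local}

We start with Hermite's form of the Lagrange interpolation formula. It yields a Remez inequality with remainder; for inequalities of this kind see \cite{NSV,Yom}. The essential point is that the remainder does not depend on the measure of $E$.

\begin{lemma}\label{l:lagrange}
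Let $\phi$ be entire, and let $E\subset(0,1)$ be measurable with $|E|\ge\eta>0$. Then, for all $n\in\NN$,
\[
|\phi(0)|\le(2\ee/\eta)^{n-1}\sup_E|\phi|+2^{-n}\max_{|z|=3}|\phi(z)| .
\]
\end{lemma}

\begin{proof}
Put $\ell=\eta/n$. Since $\int_0^\ell\#\bigl(E\cap(s+\ell\ZZ)\bigr)\dd s=|E|\ge n\ell$, some progression $s+\ell\ZZ$ contains $n$ points $s_1<\dots<s_n$ of $E$. They satisfy $|s_k-s_j|\ge|k-j|\ell$. By the residue theorem,
\[
\phi(0)=\sum_{j=1}^n\phi(s_j)\prod_{k\ne j}\frac{s_k}{s_k-s_j}
+\frac1{2\pi\ii}\oint_{|z|=3}\frac{\phi(z)}z\prod_{k=1}^n\frac{s_k}{s_k-z}\dd z .
\]
Each factor of the last product has modulus at most $1/2$. The moduli of the coefficients of the $\phi(s_j)$ add up to at most
\[
\sum_{j=1}^n\frac{\ell^{1-n}}{(j-1)!\,(n-j)!}=\frac{(2n/\eta)^{n-1}}{(n-1)!}\le(2\ee/\eta)^{n-1},
\]
because $n^{n-1}/(n-1)!=\prod_{k=1}^{n-1}(1+1/k)^k$.
\end{proof}

We pass to $d$ dimensions by choosing a ray, as in \cite{BG,Kov}. For $\delta>0$ and an entire function $f$ on $\CC^d$, set
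\[
f^*(x)=\sup\bigl\{|f(x+zy)|\colon z\in\CC,\ |z|\le3,\ y\in\RR^d,\ |y|\le\delta\bigr\}.
\]

\begin{lemma}\label{l:local}
Let $\emptyset\ne Q\subset\RR^d$ be open and convex with diameter at most $\delta$, and let $|\omega\cap Q|\ge\eps|Q|$ with $\eps>0$. Then, for all entire $f$ and $n\in\NN$,
\[
\norm f_Q\le(11d/\eps)^n\norm f_{\omega\cap Q}+2^{-n}\norm{f^*}_Q .
\]
\end{lemma}

\begin{proof}
Put $\alpha=(\eps|Q|/2)^{-1/2}\norm f_{\omega\cap Q}$. By Chebyshev's inequality on $\omega\cap Q$, the set $G=\{y\in Q\colon|f(y)|\le\alpha\}$ has measure at least $\eps|Q|/2$.

Fix $x\in Q$. For a unit vector $\theta$, let $x+r(\theta)\theta$, with $r(\theta)>0$, be the point where the ray in direction $\theta$ leaves $Q$. Set $E_\theta=\{s\in(0,1)\colon x+sr(\theta)\theta\in G\}$. In polar coordinates around $x$,
\[
|G|\le\int r(\theta)^d|E_\theta|\dd\theta\qquad\text{and}\qquad d\,|Q|=\int r(\theta)^d\dd\theta .
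\]
So $|E_\theta|\ge\eps/(2d)$ for some $\theta$. Lemma~\ref{l:lagrange} for $\phi(z)=f(x+zr(\theta)\theta)$ gives
\[
|f(x)|\le(4\ee d/\eps)^{n-1}\alpha+2^{-n}f^*(x).
\]
Take the $L^2(Q)$-norm in $x$, and use $4\ee\le11$ and $(2/\eps)^{1/2}\le11d/\eps$.
\end{proof}

Lemma~\ref{l:local} holds on every cube with the same $n$, so it can simply be summed. As in \cite{DSV}, only the cubes meeting a slab $\{|x_\cI|\le\rho\}$ are used.

\begin{proposition}\label{p:ucp}
Let $\omega$ satisfy \eqref{eq:omega}, and put $\delta=\sqrt d\,L$. Let $\sigma,\rho>0$, $R\ge3\delta/\sigma$, and $n=2+\lceil9\delta R\rceil$. If $\ee^{\sigma|D|^2}f\in L^2(\RR^d)$, then
\begin{equation}\label{eq:ucp}
\norm f\le2\Bigl(\frac{11d}{\gamma^{1+(2\rho)^a}}\Bigr)^{n}\norm f_\omega
+2\norm f_{\{|x_\cI|>\rho\}}+\ee^{-\sigma R^2}\norm{\ee^{\sigma|D|^2}f} .
\end{equation}
\end{proposition}

\begin{proof}
By Fourier inversion, $f$ is entire. For $x\in\Lambda_L(m)$ with $m\in(L\ZZ)^d$ we have $|m_j|\le2|x_j|$ for all $j$. Hence $\omega$ has density at least $\eps=\gamma^{1+(2\rho)^a}$ in each of these cubes that meets $\{|x_\cI|\le\rho\}$. Lemma~\ref{l:local} and the triangle inequality in $\ell^2$ give
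\begin{equation}\label{eq:summed}
\norm f\le\norm f_{\{|x_\cI|>\rho\}}+(11d/\eps)^n\norm f_\omega+2^{-n}\norm{f^*} .
\end{equation}

To bound the last term, let $|\nabla^kf|^2=\sum_{j_1,\dots,j_k}|\partial_{j_1}\cdots\partial_{j_k}f|^2$. Taylor expansion at $x$ and the Cauchy--Schwarz inequality show that $f^*(x)\le\sum_k(3\delta)^k|\nabla^kf(x)|/k!$. By Plancherel's theorem,
\[
\norm{f^*}\le\sum_{k\ge0}2^{-k}\,\norm[\Big]{\frac{(6\delta|D|)^k}{k!}f}\le2\norm{\ee^{6\delta|D|}f} .
\]
The function $r\mapsto6\delta r-\sigma r^2$ decreases for $r\ge R$. Therefore
\[
\ee^{6\delta|\xi|}\le\ee^{6\delta R}\bigl(1+\ee^{-\sigma R^2}\ee^{\sigma|\xi|^2}\bigr)\quad\text{for all }\xi\in\RR^d .
\]
Our choice of $n$ ensures $2^{n}\ge4\ee^{6\delta R}$, so
\[
2^{-n}\norm{f^*}\le\tfrac12\norm f+\tfrac12\ee^{-\sigma R^2}\norm{\ee^{\sigma|D|^2}f}.
\]
Insert this in \eqref{eq:summed} and move $\frac12\norm f$ to the left.
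\end{proof}

\subsection{Proof of the spectral inequality}

\begin{proof}[Proof of Theorem~\ref{t:spec}]
Let $V_\lambda=\Ran\indic_{(-\infty,\lambda]}(H_\cI)$. Every $f\in V_\lambda$ satisfies
\begin{equation}\label{eq:form}
\norm{\nabla f}^2+\norm{|x_\cI|f}^2=\langle H_\cI f,f\rangle\le\lambda\norm f^2 .
\end{equation}
Expand in Hermite functions in the variables from $\cI$, with multi-index $\alpha$, and take the Fourier transform in the others. Then $H_\cI$ becomes multiplication by $2|\alpha|+\#\cI+|\xi|^2$, while $\partial_j$ either multiplies by $\ii\xi_j$ or shifts $\alpha_j$ by $\pm1$. Thus $\partial_jV_\lambda\subset V_{\lambda+2}$. Iterating \eqref{eq:form} gives the Bernstein inequality
\[
\norm{\nabla^kf}^2\le\lambda(\lambda+2)\cdots(\lambda+2k-2)\norm f^2 ;
\]
compare \cite[Proposition~B.1]{ES}. By the binomial series,
\[
\norm{\ee^{|D|^2/8}f}^2=\sum_{k\ge0}\frac{\norm{\nabla^kf}^2}{4^kk!}\le2^{\lambda/2}\norm f^2 .
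\]

Apply Proposition~\ref{p:ucp} with $\sigma=1/8$, $\rho=8\sqrt\lambda$, and $R=8\sqrt\lambda+24\delta$. By \eqref{eq:form} and the preceding bound, each of the last two terms in \eqref{eq:ucp} is at most $\norm f/4$. Moreover, $1+(2\rho)^a\le17\lambda^{a/2}$ and
\[
n\le3+72\delta\sqrt\lambda+216\delta^2\le216\,d(1+L)^2\sqrt\lambda .
\]
Hence $\norm f^2\le16\,(11d/\gamma)^{34n\lambda^{a/2}}\norm f_\omega^2$. Since $11^2\ge3\cdot16$, the theorem holds with $K=34\cdot216+2$.
\end{proof}

\section{Observability, extensions, and comparison to previous results}\label{s:obs}

\subsection{Proof of the observability estimate}\label{ss:obs}

The final summation below is Miller's \cite[Lemma~2.1]{Mil}.

\begin{proof}[Proof of Theorem~\ref{t:obs}]
By density we may take $g\in\cS$. Put $c_1=2^{-\kappa}/(4dC_0)$ and $\delta=\sqrt d\,L$, and let $r\ge\max\{1,3\delta/c_1\}$ be a constant to be fixed below. For $0<\tau\le t_0$ set
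\[
\sigma=c_1\tau^\kappa,\qquad\rho=R=r\tau^{-\kappa/(1-a)} .
\]
Then $R\ge\max\{1,3\delta/\sigma\}$, and
\[
R^{1+a}=r^{1+a}\tau^{-b},\qquad\sigma R^2=c_1r^2\tau^{-b}.
\]
For $t\in[\tau/2,\tau]$, Corollary~\ref{c:gauss} applies with this $\sigma$. In particular, $\norm{\cT(t)g}_{\{|x_\cI|>R\}}\le\sqrt2\,\ee^{-\sigma R^2}\norm g$. Contractivity and Proposition~\ref{p:ucp} yield
\[
\norm{\cT(\tau)g}\le\norm{\cT(t)g}\le\ee^{C_1R^{1+a}}\norm{\cT(t)g}_\omega+3\sqrt2\,\ee^{-\sigma R^2}\norm g ,
\]
where $C_1$ depends only on $d$, $L$, and $\gamma$. Square, average over $t\in[\tau/2,\tau]$, and use $4/\tau\le\ee^{4R^{1+a}}$. With $\mu=(2C_1+4)r^{1+a}$ we obtain
\[
\norm{\cT(\tau)g}^2\le\ee^{\mu\tau^{-b}}\int_0^\tau\norm{\cT(t)g}_\omega^2\dd t+36\,\ee^{-2c_1r^2\tau^{-b}}\norm g^2 .
\]
Since $a<1$, we can fix $r$, independently of $\tau$, so large that $2c_1r^2\ge2^b\mu+\log36$. Writing $p(\tau)=\ee^{-\mu\tau^{-b}}\le1$, we get
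\[
p(\tau)\norm{\cT(\tau)g}^2-p(\tau/2)\norm g^2\le\int_0^\tau\norm{\cT(t)g}_\omega^2\dd t .
\]

Now replace $g$ by $\cT(\tau)g$. The function $\Phi(\tau)=p(\tau/2)\norm{\cT(\tau)g}^2$ then satisfies
\[
\Phi(2\tau)-\Phi(\tau)\le\int_\tau^{2\tau}\norm{\cT(t)g}_\omega^2\dd t ,
\]
and $\Phi(\tau)\to0$ as $\tau\to0$. For $T\le2t_0$, summation over $\tau=2^{-j}T$, $j\ge1$, gives
\[
\norm{\cT(T)g}^2\le\exp(2^b\mu T^{-b})\int_0^T\norm{\cT(t)g}_\omega^2\dd t .
\]
For $T>2t_0$, use $\norm{\cT(T)g}\le\norm{\cT(2t_0)g}$.
\end{proof}

\subsection{More general coverings}

Cubes entered only through the summation leading to \eqref{eq:summed}. Suppose instead that $\{|x_\cI|\le\rho\}$ is covered, up to a null set and with multiplicity at most $\nu$, by countably many open convex sets of diameter at most $\delta$, in each of which $\omega$ has density at least $\eps$. Then the last two terms of \eqref{eq:summed} acquire a factor $\sqrt\nu$. So \eqref{eq:ucp} holds with first term $2\sqrt\nu\,(11d/\eps)^n\norm f_\omega$ and $n=2+\lceil9\delta R+\log_2\sqrt\nu\rceil$. Coverings of this kind are treated in \cite[Theorem~5.3]{DSV} with the help of John's ellipsoid theorem, which is not needed here.

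\subsection{Comparison}

The exponent $b$ in Theorem~\ref{t:obs} is the one that the Lebeau--Robbiano theorem of \cite{BP} produces from Theorems~\ref{t:diss} and~\ref{t:spec}, so nothing is lost relative to \cite{DSV}. The ingredients of the two proofs correspond as follows.
\begin{itemize}
\item Lemmas~\ref{l:energy} and~\ref{l:steer} replace the polar decomposition and the smoothing theorem of \cite{AB}. That theorem also gives finer, direction-dependent powers of $t$, which we do not reprove and which \cite{DSV} does not use.
\item Lemmas~\ref{l:lagrange} and~\ref{l:local} replace the good and bad cubes, the choice of a good point in each good cube, and Kovrijkine's local estimate.
\item The operator $H_\cI$ does not occur in the proof of Theorem~\ref{t:obs}. The estimates for its powers, the weighted and Bernstein inequalities on its spectral subspaces, and its tensor decomposition therefore drop out.
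\end{itemize}

\appendix

\section{Invariance of the Schwartz space}\label{s:app}

We prove \eqref{eq:schwartz} by Galerkin approximation. Let $H=-\Delta+|x|^2$. By Hermite expansion, the norms $\norm{H^kf}$ generate the topology of $\cS$, and every polynomial in $Z$ of degree at most $2k$ is bounded relative to $H^k$. This applies in particular to $[H^k,A]$.

Let $g\in\cS$ and $\Pi_m=\indic_{(-\infty,m]}(H)$. Solve $u_m'=\Pi_mAu_m$, $u_m(0)=\Pi_mg$, in the finite-dimensional space $\Ran\Pi_m\subset\cS$. Since $A$ is dissipative,
\[
\frac{\mathrm d}{\mathrm dt}\norm{H^ku_m}^2=2\Re\bigl\langle AH^ku_m+[H^k,A]u_m,\,H^ku_m\bigr\rangle\le C_k\norm{H^ku_m}^2 .
\]
So each $\norm{H^ku_m(t)}$ is bounded uniformly in $m$ and locally uniformly in $t$. By Duhamel's formula,
\[
\norm{u_m(t)-\cT(t)\Pi_mg}\le\int_0^t\norm{(1-\Pi_m)Au_m}\dd s\le\frac Cm\int_0^t\norm{H^2u_m}\dd s\longrightarrow0 .
\]
The inequality $\norm{H^kf}^2\le\norm f\,\norm{H^{2k}f}$ shows that $u_m$ then converges in $\cS$, locally uniformly in $t$. Hence $\cT(\cdot)g$ is continuous with values in $\cS$. The same holds for $\cT(\cdot)Ag$, and the identity $\cT(t)g=g+\int_0^t\cT(s)Ag\dd s$ gives \eqref{eq:schwartz}.

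\end{document}
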